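\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{A short proof of the Hausdorff measure estimate for the singular times of a chemotaxis-fluid system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
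\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
Fuest has shown that in smooth, bounded, convex domains of $\R^3$ the system
\begin{align*}
  \begin{cases}
    n_t + u\cdot\nabla n = \Delta n - \nabla\cdot(n\nabla c),\\
    c_t + u\cdot\nabla c = \Delta c - nc,\\
    u_t + (u\cdot\nabla)u = \Delta u + \nabla P + n\nabla\Phi,\quad \nabla\cdot u=0,
  \end{cases}
\end{align*}
has a global weak energy solution which is classical outside a bounded set of times of vanishing $\frac12$-dimensional Hausdorff measure. We give a short proof that uses only Winkler's construction of weak solutions and linear parabolic theory. Eventual smoothness and the Leray-type structure theorem, both needed as inputs in the earlier proof, come out as consequences. The argument also shows that $o(r^{-1/2})$ intervals of length $r$ cover the singular times.\\[5pt]
\textbf{AMS Classification (2020):} 35B65 (primary); 35K55, 35Q35, 35Q92, 92C17 (secondary)
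\end{abstract}

\section{Introduction}
Swimming aerobic bacteria climb gradients of the oxygen they consume, are carried along by the surrounding water, and set it in motion by their weight. A model for this interaction, due to Tuval et al.\ \cite{Tuval}, reads
\begin{align}\label{prob}
  \begin{cases}
    n_t + u\cdot\nabla n = \Delta n - \nabla\cdot(n\nabla c) & \text{in $\Omega\times(0,\infty)$},\\
    c_t + u\cdot\nabla c = \Delta c - nc & \text{in $\Omega\times(0,\infty)$},\\
    u_t + (u\cdot\nabla)u = \Delta u + \nabla P + n\nabla\Phi,\quad \nabla\cdot u=0 & \text{in $\Omega\times(0,\infty)$},\\
    \partial_\nu n=\partial_\nu c=0,\quad u=0 & \text{on $\partial\Omega\times(0,\infty)$},\\
    (n,c,u)(\cdot,0)=(n_0,c_0,u_0) & \text{in $\Omega$}.
  \end{cases}
\end{align}

For the three-dimensional Navier--Stokes equations alone, Leray \cite{Leray} constructed weak solutions which are smooth outside a bounded null set of times. This set has vanishing $\frac12$-dimensional Hausdorff measure (\cite{Scheffer}, \cite{FT}, \cite{Giga}), and the corresponding box-counting estimates hold as well (\cite{RS}, \cite{Kukavica}). An abstract version for equations with a weak-strong uniqueness property is given in \cite{Agresti}.

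For \eqref{prob} in bounded convex domains of $\R^3$, the theory was built in four steps. Winkler constructed global weak solutions (\cite{W16}), showed that they eventually become smooth (\cite{W17}), and proved that their singular times form a Lebesgue null set (\cite{W23}). Using all three results, Fuest \cite{Fuest} obtained the Hausdorff measure estimate. Singular points in space-time are studied in \cite{CLWW} for the whole space and in \cite{CY} for a half-space. The latter paper also reports work of Chen and Wang on partial regularity in time, which we have not seen.

We prove Fuest's result \cite[Theorem~1.1]{Fuest}, with a somewhat stronger covering statement, directly from the first of these steps.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^3$ be a smooth, bounded, convex domain and $\Phi\in W^{2,\infty}(\Omega)$. Suppose that
\begin{align*}
  &0\le n_0\in L\log L(\Omega)\text{ with } n_0\not\equiv0,\\
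  &0\le c_0\in L^\infty(\Omega)\text{ with }\sqrt{c_0}\in W^{1,2}(\Omega),\\
  &u_0\in L^2(\Omega;\R^3)\text{ with }\nabla\cdot u_0=0.
\end{align*}
Then there are a global weak energy solution $(n,c,u)$ of \eqref{prob} (see Definition~\ref{def:sol}), a time $T_\star\in[0,\infty)$ and at most countably many pairwise disjoint open intervals $I_\iota\subseteq(0,T_\star)$ such that the following holds for $E\defs\bigcup_\iota I_\iota\cup(T_\star,\infty)$.
\begin{enumerate}
\item After a change on a null set, $(n,c,u)\in C^{2,1}(\Ob\times E;\R^5)$, and with some $P\in C^{1,0}(\Ob\times E)$ the equations and boundary conditions in \eqref{prob} hold classically in $\Ob\times E$.
\item The set $S\defs(0,\infty)\setminus E$ can be covered by $o(r^{-1/2})$ intervals of length $r$ as $r\searrow0$. In particular, $\mathcal H^{1/2}(S)=0$ and $S$ has Hausdorff dimension at most $\frac12$.
\end{enumerate}
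\end{theorem}

\begin{remark}
As in \cite{Fuest}, the solution is the one constructed in \cite{W16}; we make no claim about others. The solution concept is also that of \cite{Fuest}, except that one integrability requirement is misstated there and cannot be met in general. Remark~\ref{rem:def} explains the correction.
\end{remark}

\paragraph{Main ideas.}
The proof rests on two estimates for the dissipation rate
\[
  z_\eps=\io\frac{|\nabla n_\eps|^2}{n_\eps}+\io|D^2c_\eps|^2+\io|\nabla u_\eps|^2
\]
of Winkler's approximate solutions.

First, $\int_0^\infty z_\eps\le C$ (Lemma~\ref{lm:diss}), whereas the quasi-energy inequality of \cite{W16} only gives $\int_0^Tz_\eps\le C(1+T)$. To see this, we control the work done by buoyancy with the help of a bound for $\int_0^\infty\io|\nabla\ln(1+n_\eps)|^2$. That bound is known from chemotaxis systems with rotational fluxes (\cite{W15}, \cite{Heihoff}), but we have not seen this consequence of it elsewhere. It takes the place of \cite{W17}.

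Second, if $z_\eps(t_0)\le\lambda$ with $\lambda\ge1$, then $\|n_\eps\|_{L^3}+\|\nabla c_\eps\|_{L^6}^2+\|\nabla u_\eps\|_{L^2}^2$ stays bounded for a time of order $\lambda^{-2}$ (Lemma~\ref{lm:life}). The choice of these norms is Fuest's. He differentiates a weighted combination of them and balances each coupling term against the weighted dissipation. We use Duhamel's formula instead, as Giga \cite{Giga} did for the Navier--Stokes equations. All three equations then have the same kernel $(t-s)^{-3/4}$, and each coupling term needs only H\"older's inequality.

Following Leray, we pass to the limit through $z\defs\liminf z_\eps\in L^1((0,\infty))$. This needs no prior knowledge that regular times exist, and so \cite{W23} is not used. Since $z$ must be large throughout an interval preceding any singular time, Chebyshev's inequality bounds the number of intervals needed to cover $S$, in the spirit of \cite{RS} and \cite{Kukavica}. This one count gives both $T_\star<\infty$ and $\mathcal H^{1/2}(S)=0$, without the criterion from \cite{KT} used in \cite{Fuest}.

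\paragraph{Plan of the paper.}
Section~\ref{sec:approx} states what we take from \cite{W16}. The two estimates are proved in Section~\ref{sec:est} and applied to the limit in Section~\ref{sec:limit}. Section~\ref{sec:count} contains the count.

\paragraph{Notation.}
We fix $\Omega,\Phi,n_0,c_0,u_0$ as in Theorem~\ref{th:main}. Constants $C$ may change from line to line, but depend only on these data. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $\bar n\defs|\Omega|^{-1}\io n_0$. The space $L^2_\sigma(\Omega)$ is the $L^2$ closure of the solenoidal test fields, $\mathcal P$ is the Helmholtz projection, $A$ is the Stokes operator and $e^{t\Delta}$ is the Neumann heat semigroup. Definition~\ref{def:sol} does not distinguish $u_0$ from $\mathcal Pu_0$, so we assume $u_0\in L^2_\sigma(\Omega)$.

\section{Weak solutions and approximate problems}\label{sec:approx}

\begin{definition}\label{def:sol}
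A \emph{global weak energy solution} of \eqref{prob} is a triple $(n,c,u)$ with $n,c\ge0$,
\begin{align*}
  &n\in L^{5/4}_\loc([0,\infty);W^{1,5/4}(\Omega)),\qquad n^{1/2}\in L^2_\loc([0,\infty);W^{1,2}(\Omega)),\\
  &c\in L^\infty(\Omega\times(0,\infty)),\qquad c^{1/4}\in L^4_\loc([0,\infty);W^{1,4}(\Omega)),\\
  &u\in L^\infty_\loc([0,\infty);L^2_\sigma(\Omega))\cap L^2_\loc([0,\infty);W_0^{1,2}(\Omega;\R^3))
\end{align*}
and $n\nabla c,\,nu\in L^1_\loc(\Ob\times[0,\infty))$, which has the following properties. For all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$ and all solenoidal $\psi\in C_c^\infty(\Omega\times[0,\infty);\R^3)$,
\begin{align}
  \int_0^\infty\!\!\io\big(-n\varphi_t+(\nabla n-n\nabla c-nu)\cdot\nabla\varphi\big)&=\io n_0\varphi(\cdot,0),\label{eq:weak_n}\\
  \int_0^\infty\!\!\io\big(-c\varphi_t+(\nabla c-cu)\cdot\nabla\varphi+nc\varphi\big)&=\io c_0\varphi(\cdot,0),\notag\\
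  \int_0^\infty\!\!\io\big(-u\cdot\psi_t+(\nabla u-u\otimes u):\nabla\psi-n\nabla\Phi\cdot\psi\big)&=\io u_0\cdot\psi(\cdot,0).\notag
\end{align}
For a.e.\ $t_0>0$ and all $t>t_0$,
\begin{align}\label{eq:energy}
  \frac12\|u(t)\|_2^2+\int_{t_0}^t\io|\nabla u|^2\le\frac12\|u(t_0)\|_2^2+\int_{t_0}^t\io nu\cdot\nabla\Phi.
\end{align}
Finally, there are $\kappa,K_0>0$ such that in $\mathcal D'((0,\infty))$,
\[
  \ddt\io\Big(n\ln n+\frac{|\nabla c|^2}{2c}+\kappa|u|^2\Big)+\frac1{K_0}\io\Big(\frac{|\nabla n|^2}{n}+\frac{|\nabla c|^4}{c^3}+|\nabla u|^2\Big)\le K_0.
\]
\end{definition}

\begin{remark}\label{rem:def}
As printed, \cite[Definition~4.1]{Fuest} also asks for $n\in L^4_\loc(\Ob\times[0,\infty))\cap L^2_\loc([0,\infty);W^{1,2}(\Omega))$. In \cite[Definition~1.1]{W17}, where this condition originates, it is imposed only after a waiting time, and in that form it follows from Theorem~\ref{th:main}(i).

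Up to $t=0$ it is incompatible with the assumptions on $n_0$. Indeed, since $\nabla c\in L^4_\loc$ and $u\in L^{10/3}_\loc$ in space-time, it would put the flux in \eqref{eq:weak_n} into $L^{20/11}_\loc$. Testing with a bump function of $(\frac{x-x_0}{r},\frac t{r^2})$, $x_0\in\Omega$, would then give $\int_{B_r(x_0)}n_0=O(r^{5/4})$. This fails for the admissible datum $n_0=|x-x_0|^{-2}$.
\end{remark}

With $F_\eps(s)\defs\frac1\eps\ln(1+\eps s)$ and $Y_\eps\defs(1+\eps A)^{-1}$, Winkler's approximate system is
\begin{align}\label{prob:eps}
  \begin{cases}
    n_{\eps t}+u_\eps\cdot\nabla n_\eps=\Delta n_\eps-\nabla\cdot(n_\eps F_\eps'(n_\eps)\nabla c_\eps),\\
    c_{\eps t}+u_\eps\cdot\nabla c_\eps=\Delta c_\eps-F_\eps(n_\eps)c_\eps,\\
    u_{\eps t}+(Y_\eps u_\eps\cdot\nabla)u_\eps=\Delta u_\eps+\nabla P_\eps+n_\eps\nabla\Phi,\quad\nabla\cdot u_\eps=0.
  \end{cases}
\end{align}
It is posed with the boundary conditions of \eqref{prob} and with smooth initial data such that $(n_\eps,\sqrt{c_\eps},u_\eps)(\cdot,0)$ approximates $(n_0,\sqrt{c_0},u_0)$ in $L\log L\times W^{1,2}\times L^2$. Note that $0\le F_\eps'\le1$ and $0\le F_\eps(s)\le s$. The next lemma is the only result on \eqref{prob} that we quote.

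\begin{lemma}[Winkler]\label{lm:W}
There are $K\ge1$, a null sequence $(\eps_j)_{j\in\N}$ and, for each $\eps=\eps_j$, a global classical solution of \eqref{prob:eps} with $n_\eps>0$ and $c_\eps\ge0$ for $t>0$, such that
\begin{align}\label{eq:basic}
  \|n_\eps(t)\|_1=\|n_0\|_1\quad\text{and}\quad\|c_\eps(t)\|_\infty\le\|c_0\|_\infty\qquad\text{for all }t\ge0.
\end{align}
The functional $\mathcal E_\eps\defs\io n_\eps\ln n_\eps+2\io|\nabla\sqrt{c_\eps}|^2$ satisfies
\begin{align}\label{eq:entropy}
  \mathcal E_\eps'+\frac1K\Big(\io\frac{|\nabla n_\eps|^2}{n_\eps}+\io|D^2c_\eps|^2\Big)\le K\io|\nabla u_\eps|^2\qquad\text{in }(0,\infty),
\end{align}
and both $\mathcal E_\eps(0)$ and $\|u_\eps(0)\|_2$ are at most $K$. As $j\to\infty$, these solutions converge a.e.\ in $\Omega\times(0,\infty)$ to a global weak energy solution $(n,c,u)$ of \eqref{prob}.
\end{lemma}
\begin{proof}
See \cite[Theorem~1.1 and Lemmata~2.2, 2.3, 3.4 and 3.9]{W16}. Lemma~3.4 there has $\io|D^2c_\eps|^2/c_\eps$ on the left, which implies \eqref{eq:entropy} by \eqref{eq:basic}. (If $c_0\equiv0$, then $c_\eps\equiv0$, and \eqref{eq:entropy} follows by testing the first equation with $\ln n_\eps$.)
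\end{proof}

From now on $\eps$ ranges over this sequence.

\section{Two estimates for the approximate solutions}\label{sec:est}
We set
\[
  h_\eps\defs\io\frac{|\nabla n_\eps|^2}{n_\eps},\qquad
  z_\eps\defs h_\eps+\|D^2c_\eps\|_2^2+\|\nabla u_\eps\|_2^2,\qquad
  y_\eps\defs\|n_\eps\|_3+\|\nabla c_\eps\|_6^2+\|\nabla u_\eps\|_2^2.
\]
The embedding $W^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$, applied to $\sqrt{n_\eps}$ and $\nabla c_\eps$, and \eqref{eq:basic} give
\begin{align}\label{eq:sob}
  \|n_\eps\|_3\le C(1+h_\eps)\qquad\text{and}\qquad y_\eps\le C(1+z_\eps).
\end{align}
In the two proofs of this section we omit the index $\eps$.

\begin{lemma}\label{lm:diss}
There is $C>0$ such that $\int_0^\infty z_\eps\le C$ for all $\eps$.
\end{lemma}
\begin{proof}
Let $g\defs\|\nabla\ln(1+n)\|_2^2$. Testing the second equation in \eqref{prob:eps} with $c$ shows $\int_0^\infty\|\nabla c\|_2^2\le C$. Testing the first with $\frac1{1+n}$ yields
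\[
  \ddt\io\ln(1+n)=g-\io\frac{nF'(n)}{1+n}\,\nabla\ln(1+n)\cdot\nabla c\ge\frac12g-\frac12\|\nabla c\|_2^2.
\]
As $0\le\io\ln(1+n)\le\|n_0\|_1$, we obtain
\begin{align}\label{eq:g}
  \int_0^\infty g\le C.
\end{align}

We now bound $n-\bar n$ in two ways, by interpolation and by the Poincar\'e--Sobolev inequality. In view of \eqref{eq:basic} and \eqref{eq:sob},
\begin{align*}
  \|n-\bar n\|_{6/5}^2&\le C\|n\|_1^{3/2}\|n\|_3^{1/2}\le C(1+h)^{1/2},\\
  \|n-\bar n\|_{6/5}^2&\le C\|\nabla n\|_1^2\le C\|1+n\|_2^2\,g\le C(1+h)^2g.
\end{align*}
Given $\eta>0$, the first bound is at most $\eta h$ when $h$ exceeds some $R_\eta$, and otherwise the second is at most $C(1+R_\eta)^2g$. Hence
\begin{align}\label{eq:key}
  \|n-\bar n\|_{6/5}^2\le\eta h+C_\eta g.
\end{align}

Because $\io u\cdot\nabla\Phi=0$, testing the third equation with $u$ gives
\[
  \frac12\ddt\|u\|_2^2+\|\nabla u\|_2^2=\io(n-\bar n)\,u\cdot\nabla\Phi\le C\|n-\bar n\|_{6/5}\|\nabla u\|_2.
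\]
By Young's inequality and \eqref{eq:key} with $\eta$ small,
\[
  \ddt\|u\|_2^2+\|\nabla u\|_2^2\le\frac{h}{2K(K+1)}+Cg.
\]
We multiply this by $K+1$ and add \eqref{eq:entropy} to find
\[
  \ddt\Big(\mathcal E+(K+1)\|u\|_2^2\Big)+\frac z{2K}\le Cg.
\]
The bracket is at most $C$ initially and never falls below $-|\Omega|/e$. The claim follows by integrating and using \eqref{eq:g}.
\end{proof}

For the second estimate we need the standard smoothing properties of the two semigroups (\cite[Lemma~1.3]{W10}, \cite[Lemmata~2.1--2.3]{CL}). For $0<t\le1$,
\begin{align}\label{eq:semigroup}
\begin{aligned}
  \|e^{t\Delta}f\|_3&\le\|f\|_3, &\qquad \|e^{t\Delta}\nabla\cdot f\|_3&\le Ct^{-3/4}\|f\|_2,\\
  \|\nabla e^{t\Delta}f\|_6&\le C\|\nabla f\|_6, & \|\nabla e^{t\Delta}f\|_6&\le Ct^{-3/4}\|f\|_3,\\
  \|\nabla e^{-tA}v\|_2&\le\|\nabla v\|_2, & \|\nabla e^{-tA}\mathcal Pf\|_2&\le Ct^{-3/4}\|f\|_{3/2}.
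\end{aligned}
\end{align}
Here $v\in D(A^{1/2})$, and the fields under the divergence are tangential on $\partial\Omega$. Since $\|\nabla v\|_2=\|A^{1/2}v\|_2$, we also have $\|Y_\eps v\|_6\le C\|\nabla Y_\eps v\|_2\le C\|\nabla v\|_2$.

\begin{lemma}\label{lm:life}
There are $L\ge1$ and $\delta\in(0,1]$ such that for all $\eps$, $t_0>0$ and $\lambda\ge1$,
\[
  z_\eps(t_0)\le\lambda\quad\Longrightarrow\quad y_\eps\le L\lambda\ \text{ in }[t_0,t_0+\delta\lambda^{-2}].
\]
\end{lemma}
\begin{proof}
We write \eqref{prob:eps} as $n_t=\Delta n-\nabla\cdot f_1$, $c_t=\Delta c-f_2$ and $u_t=-Au+\mathcal Pf_3$. By H\"older's inequality and \eqref{eq:basic},
\begin{align*}
  \|f_1\|_2&=\|n(u+F'(n)\nabla c)\|_2\le\|n\|_3(\|u\|_6+\|\nabla c\|_6)\le Cy^{3/2},\\
  \|f_2\|_3&=\|u\cdot\nabla c+F(n)c\|_3\le\|u\|_6\|\nabla c\|_6+C\|n\|_3\le Cy,\\
  \|f_3\|_{3/2}&=\|n\nabla\Phi-(Yu\cdot\nabla)u\|_{3/2}\le C\|n\|_3+\|Yu\|_6\|\nabla u\|_2\le Cy.
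\end{align*}
Let $\tau\in[0,1]$, $t\defs t_0+\tau$ and $M\defs\max_{[t_0,t]}y$. As $y(t_0)\le C\lambda$ by \eqref{eq:sob}, Duhamel's formula and \eqref{eq:semigroup} give
\[
  \|n(t)\|_3\le C\lambda+C\tau^{1/4}M^{3/2}\qquad\text{and}\qquad\|\nabla c(t)\|_6+\|\nabla u(t)\|_2\le C\lambda^{1/2}+C\tau^{1/4}M.
\]
Thus, for some $C_1\ge1$ depending only on the data,
\[
  y(t)\le C_1\big(\lambda+\tau^{1/4}M^{3/2}+\tau^{1/2}M^2\big).
\]
Set $L\defs4C_1$ and $\delta\defs L^{-6}$. If $\tau\le\delta\lambda^{-2}$ and $M\le L\lambda$, each term in the bracket is at most $\lambda$, so that $y(t)\le3C_1\lambda<L\lambda$. The continuous function $y$, which starts at $y(t_0)\le C_1\lambda$, therefore cannot reach the value $L\lambda$ in $[t_0,t_0+\delta\lambda^{-2}]$.
\end{proof}

\section{Regular times of the limit}\label{sec:limit}
Let $(n,c,u)$ now be the limit from Lemma~\ref{lm:W}. We define the open set
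\[
  E\defs\big\{\,t>0 \;\big|\; n\in L^3(\Omega\times J)\text{ and }|\nabla c|,|u|\in L^6(\Omega\times J)\text{ for some open interval }J\ni t\,\big\}.
\]

\begin{lemma}\label{lm:limit}
The function $z\defs\liminf_{j\to\infty}z_{\eps_j}$ belongs to $L^1((0,\infty))$. If $t_0>0$, $\lambda\ge1$ and $z(t_0)<\lambda$, then $(t_0,t_0+\delta\lambda^{-2})\subseteq E$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lm:diss} and Fatou's lemma. If $z(t_0)<\lambda$, then $z_\eps(t_0)\le\lambda$ along a subsequence. By Lemma~\ref{lm:life}, along this subsequence $(n_\eps,c_\eps,u_\eps)$ is bounded in $L^3(\Omega)\times W^{1,6}(\Omega)\times L^6(\Omega;\R^3)$, uniformly in $(t_0,t_0+\delta\lambda^{-2})$. The subsequence may depend on $t_0$, but its a.e.\ limit is $(n,c,u)$ in any case. By weak compactness, the limit inherits these bounds.
\end{proof}

Smoothness in $E$ is a bootstrap with linear theory. For the rest of this section, membership in a function space refers to $\Ob\times J$ for every compact interval $J\subset E$. Let $w$ be one of $n,c,u$, and suppose that it is a weak solution of the Neumann problem for $w_t=\Delta w+f$ or, if $w=u$, of the Dirichlet problem for the Stokes system $w_t=\Delta w+\nabla P+f$, $\nabla\cdot w=0$. We use the following facts.
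\begin{enumerate}
\item[(L)] If $w,f\in L^p$ with $1<p<\infty$, then $w\in W^{2,1}_p$, and the boundary condition holds in the sense of traces (\cite{DHP}, \cite{GS}).
\item[(S)] If $w$ and $f$ are H\"older continuous, then $w\in C^{2+\theta,1+\theta/2}$ for some $\theta\in(0,1)$, and in the Stokes case $\nabla P$ is H\"older continuous (\cite[Theorem~IV.5.3]{LSU}, \cite{Solonnikov}).
\item[(E)] If $w\in W^{2,1}_p$, then $w\in L^s$ whenever $\frac1s>\frac1p-\frac25$, and $\nabla w\in L^s$ whenever $\frac1s>\frac1p-\frac15$. If $p>5$, then $w$ and $\nabla w$ are H\"older continuous (\cite[Lemma~II.3.3]{LSU}).
\end{enumerate}
To obtain (L) and (S) in this local form, take a cutoff $\zeta(t)$ and solve the linear problem with zero initial data and force $\zeta f+\zeta'w$. The solution equals $\zeta w$, since their coefficients with respect to the Neumann or Stokes eigenfunctions solve the same ODEs. In the Stokes case of (S), one first replaces the force by its Helmholtz projection. This is again H\"older continuous in space-time, with a smaller exponent, because $\mathcal P$ is bounded on $C^\theta(\Ob)$.

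\begin{lemma}\label{lm:smooth}
The set $E$ has property (i) of Theorem~\ref{th:main}.
\end{lemma}
\begin{proof}
We know that $n\in L^3$, $c\in L^\infty$, $\nabla c,u\in L^6$, $\nabla n\in L^{5/4}$ and $\nabla u\in L^2$. The forces in the linear problems for $c$ and $u$ are thus
\[
  f_c\defs-u\cdot\nabla c-nc\in L^3\qquad\text{and}\qquad f_u\defs-(u\cdot\nabla)u+n\nabla\Phi\in L^{3/2},
\]
so $c\in W^{2,1}_3$ and $u\in W^{2,1}_{3/2}$ by (L). As $u+\nabla c$ is tangential on $\partial\Omega$, we may integrate by parts in \eqref{eq:weak_n}. This shows that $n$ solves the Neumann problem with force
\[
  f_n\defs-(u+\nabla c)\cdot\nabla n-n\Delta c\in L^{30/29},
\]
where we used $\frac16+\frac45=\frac{29}{30}$. Hence $n,c,u\in W^{2,1}_p$ for $p=\frac{30}{29}$.

Suppose that $n,c,u\in W^{2,1}_p$ for some $p\in(1,5]$, and let $\frac1q\defs\frac1p-\frac1{31}$. We claim that $n,c,u\in W^{2,1}_q$. By (E), the three functions and their gradients lie in $L^s$ for $\frac1s\defs\frac1q-\frac16>\frac1p-\frac15$. Since $u,\nabla c\in L^6$, it follows that $f_c$, $f_u$ and $(u+\nabla c)\cdot\nabla n$ lie in $L^q$. In particular, $c,u\in W^{2,1}_q$ by (L). It remains to check that $n\Delta c\in L^q$.
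\begin{itemize}
\item If $p>\frac52$, then $n\in L^\infty$ by (E), and $\Delta c\in L^q$.
\item If $p\le\frac52$, then $n\in L^\sigma$ for $\frac1\sigma\defs\frac1q-\frac13>\frac1p-\frac25$, and $\Delta c\in L^3$.
\end{itemize}
So $f_n\in L^q$, and (L) proves the claim.

After finitely many steps we reach $p>5$. Then $n,c,u$ and their gradients are H\"older continuous, and so are $f_c$ and $f_u$. By (S), $c,u\in C^{2+\theta,1+\theta/2}$, and $P\in C^{1,0}$ if we normalize $\io P=0$. Now $f_n$ is H\"older continuous too, and (S) gives $n\in C^{2,1}$. Passing to the continuous representative preserves \eqref{eq:energy}, since both sides are then continuous in $t\in E$.
\end{proof}

\section{Covering the singular times}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $E$ and $z$ be as in Section~\ref{sec:limit} and $S\defs(0,\infty)\setminus E$. Part (i) is Lemma~\ref{lm:smooth}.

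Given $r\in(0,\frac\delta2]$, define $\lambda\ge1$ by $\delta\lambda^{-2}=2r$. Let $N(r)$ be the number of intervals $J_k\defs(kr,(k+1)r]$, $k\ge0$, which meet $S$. If $k\ge1$ and $t\in J_k\cap S$, then every $t_0\in J_{k-1}$ satisfies $t\in(t_0,t_0+2r)$. By Lemma~\ref{lm:limit}, this forces $z\ge\lambda$ on all of $J_{k-1}$. Therefore
\[
  N(r)\le1+\frac{|\{z\ge\lambda\}|}{r}\le1+\frac1{r\lambda}\int_{\{z\ge\lambda\}}z=1+\sqrt{\frac{2}{\delta r}}\int_{\{z\ge\lambda\}}z.
\]
Since $z\in L^1((0,\infty))$, the last integral is finite and tends to $0$ as $r\searrow0$.

In particular, $N(r)<\infty$, so $T_\star\defs\sup(S\cup\{0\})$ is finite. As $S$ is closed in $(0,\infty)$, the set $E$ is the union of $(T_\star,\infty)$ and the at most countably many components $I_\iota$ of $E\cap(0,T_\star)$. Moreover, $N(r)\,r^{1/2}\to0$ as $r\searrow0$. This proves (ii), including $\mathcal H^{1/2}(S)=0$.
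\end{proof}

\end{document}
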